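\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zero}{\mathbf 0}

\title[Countable dense subsets of filters]{Countable dense subsets of filters and
analytic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54H05, 03E15. Secondary: 54D80, 54D20.}
\keywords{CDH space, $P$-filter, analytic equivalence relation, Borel
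reducibility, Baire space, Menger space.}

\begin{document}

\begin{abstract}
We prove in ZFC that if an uncountable filter on $\w$ is not countable dense
homogeneous, then every analytic equivalence relation is Borel reducible to the
classification of its countable dense subsets up to autohomeomorphisms. We also
classify filters according to the complements of their countable dense subsets.
These complements are all homeomorphic if the filter is a non-meager $P$-filter
or contains a closed copy of $\w^\w$, and otherwise continuum many of them are
pairwise non-homeomorphic. The latter case occurs for a non-meager filter, but
never for an ultrafilter.
\end{abstract}

\maketitle

\section{Introduction}

Two countable dense subsets of a space $X$ are \emph{of the same type} if an
autohomeomorphism of $X$ carries one of them onto the other, and $X$ is
\emph{countable dense homogeneous} (\emph{CDH}) if there is only one type.
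Filters on $\w$, viewed as subspaces of the Cantor set $\PP(\w)$, were first
examined from this point of view in \cite{MedMil12}. Hern\'andez-Guti\'errez and
Hru\v{s}\'ak \cite{HerHru13} proved that non-meager $P$-filters are CDH.
Repov\v{s}, Zdomskyy, and Zhang \cite{RZZ14} found in ZFC a non-meager filter
with at least two types, and Kunen, Medini, and Zdomskyy \cite{KMZ15} showed that
the non-meager $P$-filters are the only CDH filters. The latter paper also
contains non-meager filters with $\cc$ types under $\mathfrak u<\mathfrak g$ and
under MA(countable), and asks for an example in ZFC.

Our main result says that as soon as an uncountable filter has two types,
telling its types apart is at least as hard as any analytic classification
problem. Like everything else below, it is proved in ZFC. Note that the only
countable filter is the Fr\'echet filter.

\begin{theorem}\label{main}
Let $\F$ be an uncountable filter on $\w$ which is not a non-meager $P$-filter.
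Then there is a countable set $\cS\subset\F$ with the following property. For
every analytic equivalence relation $E$ on a Polish space there is a Borel map
$x\mapsto\D_x$ from that space to $\PP(\cS)$ such that each $\D_x$ is dense in
$\F$ and
\begin{itemize}
\item[$(1)$] $x\,E\,y$ if and only if $\D_x$ and $\D_y$ are of the same type;
\item[$(2)$] if $\F$ contains no closed copy of $\w^\w$, then $x\,E\,y$ if and
only if $\F\setminus\D_x$ and $\F\setminus\D_y$ are homeomorphic.
\end{itemize}
\end{theorem}

Here $\PP(\cS)$ carries the topology of $2^{\cS}$. Already the case when $E$ is
the equality on $2^\w$ answers the question from \cite{KMZ15}. But $E$ may also
be, e.g., the isomorphism of separable Banach spaces, which is a complete
analytic equivalence relation \cite{FLR09}.

The two dense sets in \cite{RZZ14} are distinguished by their complements, of
which exactly one has the Menger property. Part $(2)$ shows how much can be
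recorded in the complements. Its extra hypothesis is necessary, because without
it the complements record nothing at all.

\begin{theorem}\label{second}
The following conditions are equivalent for a filter $\F$ on $\w$:
\begin{itemize}
\item[$(i)$] $\F$ contains a closed copy of $\w^\w$;
\item[$(ii)$] $\F$ is homeomorphic to $\F\times\w^\w$;
\item[$(iii)$] $\F\setminus\D$ is homeomorphic to $\F$ for every
$\sigma$-compact $\D\subset\F$;
\item[$(iv)$] $\F\setminus\D$ is homeomorphic to $\F$ for every countable dense
$\D\subset\F$.
\end{itemize}
\end{theorem}

The two theorems together determine the filters for which the approach of
\cite{RZZ14} can succeed.

\begin{corollary}\label{dich}
Let $\F$ be a filter on $\w$. If $\F$ is a non-meager $P$-filter or contains a
closed copy of $\w^\w$, then the complements of its countable dense subsets are
all homeomorphic. Otherwise they fall into exactly $\cc$ homeomorphism classes.
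\end{corollary}

Hru\v{s}\'ak and van Mill \cite{HruMil14} obtained $\cc$ types in non-Polish
Borel spaces by coding countable spaces into dense sets. The adaptation of their
method to non-meager filters in \cite{KMZ15} relies on a dense completely Baire
subspace, and it is there that additional axioms are used. We start instead from
a dense set which meets each compact set in a scattered set. Against this
background we draw a closed $\sigma$-compact set together with a sequence of its
closed subsets, and we show that such configurations suffice to code every
analytic equivalence relation.

\section{Thin sets and closed copies of the Baire space}

All spaces are separable and metrizable, all filters contain the cofinite sets,
and $\approx$ stands for ``is homeomorphic to''. A space is \emph{crowded} if it
is non-empty and has no isolated points. We identify $\PP(\w)$ with $2^\w$, write
$[s]$ for the basic clopen subset of $2^\w$ or $\w^\w$ determined by a finite
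sequence $s$, and denote by $\zero$ the zero sequence in $2^\w$. We shall need
the following known results.
\begin{itemize}
\item A dense $G_\delta$-subset of the Cantor set with dense complement is
homeomorphic to $\w^\w$ (Alexandrov and Urysohn, see
\cite[Theorem~7.7]{Kec95}).
\item If an analytic set $A\subset2^\w$ is not $\sigma$-compact, then there is a
Cantor set $K\subset2^\w$ such that $K\setminus A$ is countable and dense in $K$.
In particular, $A$ contains a relatively closed copy of $\w^\w$ (Hurewicz, see
\cite[Theorem~21.18]{Kec95}).
\item A filter which is not a non-meager $P$-filter contains a closed copy of
$\Q$ (Marciszewski \cite{Mar98}, see also \cite[Section~3]{KMZ15}).
\end{itemize}

\begin{proposition}\label{basic}
Let $\F$ be an uncountable filter.
\begin{itemize}
\item[$(i)$] $(\F\times2^\w)\cap O\approx\F$ for every non-empty clopen
$O\subset2^\w\times2^\w$. In particular, $\F\times2^\w\approx\F$.
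\item[$(ii)$] If $\F$ is not a non-meager $P$-filter, then every
zero-dimensional $\sigma$-compact space is homeomorphic to a closed nowhere dense
subset of $\F$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Pick a co-infinite $\Omega\in\F$. Then
$\F\approx\{F\in\F:F\subset\Omega\}\times\PP(\w\setminus\Omega)$, and so
$\F\approx\F\times2^\w$. Since $\F\approx(\F\cap[s])\times2^{|s|}$, each box
$(\F\cap[s])\times[t]$ is homeomorphic to $\F\times2^\w$. The same is then true
of any non-empty finite disjoint union of boxes.

$(ii)$ Let $Y\subset2^\w$ be $\sigma$-compact. The set $[\w]^{<\w}\approx\Q$ is
$\boldsymbol\Sigma^0_2$-complete \cite[Section~23.A]{Kec95}, so there is a
continuous $\rho:2^\w\to\PP(\w)$ with $Y=\rho^{-1}[[\w]^{<\w}]$. The graph of
$\rho\uhr Y$ is a closed copy of $Y$ in $2^\w\times[\w]^{<\w}$. This product
embeds as a closed subspace into $2^\w\times\F\approx\F$. Finally,
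$\F\times\{\zero\}$ is closed and nowhere dense in $\F\times2^\w\approx\F$.
\end{proof}

For a countable subset $D$ of a space $X$ let $N(X,D)$ be the closure of the
union of all crowded subsets of $D$ whose closure in $X$ is compact, and set
$$M(X,D)=N(X,D)\setminus D.$$
If $V\subset X$ is clopen, then $N(X,D)\cap V=N(V,D\cap V)$. If $D$ is covered by
a family of clopen sets, then $N(X,D)$ is the closure of the union of its traces
on them. We call $D$ \emph{thin} if $N(X,D)=\emptyset$. This is a strong failure
of the Miller property from \cite{KMZ15}.

The meager case of the next lemma is essentially due to Fitzpatrick and Zhou
\cite{FitZho92}. In the other case we use a dense set of the kind considered in
\cite{RZZ14}.

\begin{lemma}\label{thin}
A filter $\F$ which is not a non-meager $P$-filter has a thin countable dense
subset.
\end{lemma}
\begin{proof}
Let $2^{<\w}=\{s_m:m\in\w\}$. Suppose first that $\F$ is covered by an increasing
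sequence $\la H_m:m\in\w\ra$ of closed nowhere dense subsets of $2^\w$, and pick
$d_m\in(\F\cap[s_m])\setminus H_m$. If a crowded $Q\subset\{d_m:m\in\w\}$ had
compact closure in $\F$, then by the Baire theorem some $H_n$ would contain a
non-empty open subset of $Q$. But $H_n$ contains only finitely many $d_m$.

Now suppose that $F_0\supset F_1\supset\cdots$ are elements of $\F$ with no
pseudointersection in $\F$, and pick $d_m\in[s_m]$ with $d_m=^*F_m$. Assume that
a crowded $Q\subset\{d_m:m\in\w\}$ has compact closure $K\subset\F$. Every
non-empty open subset of $Q$ contains $d_m$ for arbitrarily large $m$. Hence we
can choose $a_0,l_0,a_1,l_1,\ldots$ in this order, with $a_n\in Q$ and
$l_0<l_1<\cdots$ in $\w$, so that
$$a_n\setminus l_n\subset F_n\quad\text{and}\quad
a_{n+2}\cap l_{n+1}=a_n\cap l_{n+1}.$$
The sequences $\la a_{2n}\ra$ and $\la a_{2n+1}\ra$ converge to some $a,b\in K$.
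For each $n$ one of $a,b$ agrees with $a_n$ below $l_{n+1}$, and therefore
$a\cap b\cap[l_n,l_{n+1})\subset F_n$. Thus $a\cap b\in\F$ is a
pseudointersection of the $F_n$, a contradiction.
\end{proof}

A homeomorphism of pairs $(X,D)\to(X,D')$ clearly maps $M(X,D)$ onto $M(X,D')$.
Under the hypothesis of Theorem~\ref{main}$(2)$ a homeomorphism of the
complements does so as well.

\begin{lemma}\label{intrinsic}
Let $X\subset2^\w$ contain no closed copy of $\w^\w$, and let $D\subset X$ be
countable. Then $M(X,D)$ is the closure in $X\setminus D$ of the union of all
closed copies of $\w^\w$ in $X\setminus D$.
\end{lemma}
\begin{proof}
If $K\subset X$ is the compact closure of a crowded subset of $D$, then
$K\setminus D$ is a closed copy of $\w^\w$ in $X\setminus D$, and it is dense in
$K$. This gives one inclusion.

Conversely, let $Y$ be a closed copy of $\w^\w$ in $X\setminus D$ and let $R$ be
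its closure in $X$. Since $R\setminus Y\subset D$, the set $R$ is Borel in
$2^\w$. It contains no closed copy of $\w^\w$, and so it is $\sigma$-compact by
the Hurewicz theorem. By the Baire theorem applied in $Y$, each non-empty open
subset of $R$ contains a non-empty set $K$, clopen in $R$, such that $K\cap Y$
lies in a compact subset of $R$. As $K\cap Y$ is dense in $K$, the set $K$ is
compact and crowded. Compact subsets of $Y$ have empty interior in $Y$, so
$K\setminus Y=K\cap D$ is dense in $K$. Hence $K\subset N(X,D)$. It follows that
the closed set $N(X,D)$ contains a dense subset of $R$, and thus
$Y\subset M(X,D)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The proof rests on two lemmas, the first of which has nothing to do with
filters. In it a witness for $x\,E\,y$ acts as a translation, an idea that goes
back to the normal trees of Louveau and Rosendal \cite{LouRos05}. For an earlier
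non-classification theorem for $\sigma$-compact spaces see \cite{Kul14}. If
$A\subset2^\w\times P$, then $A_x$ denotes the section $\{p:(x,p)\in A\}$.

\begin{lemma}\label{coding}
Let $E$ be an analytic equivalence relation on $2^\w$. There are a
zero-dimensional compact space $P$, closed sets $P_i\subset P$ $(i\in\w)$ with
$P_0=P$, and a $\sigma$-compact $A\subset2^\w\times P$ with all $A_x$ non-empty,
such that $x\,E\,x'$ if and only if there is a homeomorphism $h:A_x\to A_{x'}$
with $h[A_x\cap P_i]=A_{x'}\cap P_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $B$ be the discrete group of all finite subsets of $2^{<\w}\times2^{<\w}$,
with symmetric difference as addition. Let $\bar B=B\cup\{\infty\}$ be its
one-point compactification, and put $\infty+b=\infty$ for $b\in B$. Set
$P=2^\w\times\bar B^\w$, and let $\la P_i:i\in\w\ra$ list $P_0=P$ and the sets
$$\{(y,t)\in P:y(j)=1\},\qquad\{(y,t)\in P:t(j)=\infty\}\qquad(j\in\w).$$
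For $\gamma\in B^\w$ the map $\tau_\gamma(y,t)=(y,t+\gamma)$ is a continuous
involution of $P$ which preserves every $P_i$.

Fix a continuous surjection $w\mapsto(u_w,v_w)$ from $\w^\w$ onto $E$. Define
$\gamma_w\in B^\w$ by
$$\gamma_w(j)=\{(u_w\uhr r,\,v_w\uhr r)\},\quad\text{where }
r=r(w,j)=w(0)+\cdots+w(j).$$
Let $L$ consist of all triples $(u_w,v_w,\gamma_w)$ and $(v_w,u_w,\gamma_w)$,
$w\in\w^\w$. For $n\geq1$ let $L_n$ be the closure in
$(2^\w)^{2n}\times\bar B^\w$ of
$$\{(a_1,b_1,\ldots,a_n,b_n,\gamma_1+\cdots+\gamma_n):
(a_l,b_l,\gamma_l)\in L\text{ for }1\leq l\leq n\}.$$
Let $A^n$ be the set of all $(x,(y,t))$ for which there are
$x=x_0,x_1,\ldots,x_n=y$ in $2^\w$ with
\begin{equation}\label{chain}
(x_0,x_1,\;x_1,x_2,\;\ldots,\;x_{n-1},x_n,\;t)\in L_n.
\end{equation}
Each $A^n$ is compact. We set $A=\bigcup_{n\geq1}A^n$.

Suppose that $x\,E\,x'$, and pick $\gamma$ such that both $(x,x',\gamma)$ and
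$(x',x,\gamma)$ are in $L$. By continuity, the map
$(\vec a,t)\mapsto(x',x,\vec a,t+\gamma)$ sends $L_n$ into $L_{n+1}$. Hence
$\tau_\gamma[A_x]\subset A_{x'}$, and likewise $\tau_\gamma[A_{x'}]\subset A_x$.
Thus $h=\tau_\gamma\uhr A_x$ is as required.

A map $h$ as in the statement preserves both the first coordinate of a point
$(y,t)$ and the condition $t\in B^\w$. So the converse implication, as well as
$A_x\neq\emptyset$, will follow from the equality
$$\{y:(y,t)\in A_x\text{ for some }t\in B^\w\}=[x]_E.$$
The inclusion $\supset$ holds because $L\subset L_1$. For the other one, assume
(\ref{chain}) with $x_0=x$, $x_n=y$, and $t\in B^\w$. After passing to a
subsequence we get $w^m_l\in\w^\w$, for $m\in\w$ and $1\leq l\leq n$, such that
as $m\to\infty$:
\begin{itemize}
\item $\gamma_{w^m_1}+\cdots+\gamma_{w^m_n}$ converges to $t$;
\item $(u_{w^m_l},v_{w^m_l})$ converges to a pair $e_l$ which equals
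$(x_{l-1},x_l)$ or $(x_l,x_{l-1})$;
\item $w^m_l$ converges to some $w_l$ in the compact space $(\w+1)^\w$.
\end{itemize}
Call $l$ \emph{good} if $w_l\in\w^\w$, and \emph{bad} otherwise. For good $l$ we
have $e_l=(u_{w_l},v_{w_l})\in E$. Fix $j$ such that for each bad $l$ the
sequence $w_l$ takes the value $\w$ at some coordinate $\leq j$. Then
$r(w^m_l,j)$ tends to infinity for bad $l$ and is bounded for good $l$. Since
$t(j)$ is isolated in $\bar B$, for all large $m$ we have
$$\gamma_{w^m_1}(j)+\cdots+\gamma_{w^m_n}(j)=t(j).$$
For large $m$ the pairs contributed by bad indices are longer than those
contributed by good indices and than all elements of $t(j)$. So they cancel among
themselves. In other words, the bad indices split into two-element sets
$\{l,l'\}$ with $\gamma_{w^m_l}(j)=\gamma_{w^m_{l'}}(j)$. One splitting works for
infinitely many $m$, and since the lengths tend to infinity, $e_l=e_{l'}$ for
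each of its members $\{l,l'\}$.

Let $\chi:2^\w\to\mathbb Z/2\mathbb Z$ be the characteristic function of $[x]_E$.
In the sum
$$\chi(x)+\chi(y)=\sum_{l=1}^n\big(\chi(x_{l-1})+\chi(x_l)\big)$$
the good terms vanish and the bad ones cancel in pairs. Therefore $x\,E\,y$.
\end{proof}

The second lemma provides markers with which the sets $P_i$ can be labelled. For
a space $Y$ let $\partial_1Y$, $\partial_2Y$, and $\partial_3Y$ be the sets of
points of $Y$ having no completely metrizable, no countable, and no compact
neighborhood, respectively. Let $Y^\circ$ be the closure of the set of isolated
points of $Y$, and put $\partial_4Y=Y^\circ\cap\partial_2Y$. Each $\partial_kY$ is
closed in $Y$, and $\partial_kV=V\cap\partial_kY$ for clopen $V\subset Y$.

Following Mazurkiewicz and Sierpi\'nski \cite{MazSie20}, let $K_i$ be the space
obtained by identifying the largest point of the ordinal space $\w^{i+1}+1$ with
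a point of a Cantor set. Then $\partial_4K_i$ consists of this single point, and
its Cantor--Bendixson rank in $K_i^\circ$ is $i+1$.

\begin{lemma}\label{markers}
Let $\F$ be as in Theorem~\ref{main}. For every $i\in\w$ there is a countable
dense $G_i\subset\F$ such that
$\partial_3\partial_2\partial_1M(\F,G_i)\approx K_i$.
\end{lemma}
\begin{proof}
Given non-empty zero-dimensional $\sigma$-compact spaces $Y$ and $S$, embed $Y$
into $2^\w$, let $\la y_n:n\in\w\ra$ list a dense subset of $Y$ with each point
repeated infinitely often, and pick a copy $S_n$ of $S$ in $[0^n1]$. The space
$$Y[S]=(Y\times\{\zero\})\cup\bigcup_{n\in\w}(\{y_n\}\times S_n)$$
is zero-dimensional and $\sigma$-compact. It consists of a closed copy of $Y$,
which we identify with $Y$, and of attached clopen copies of $S$. Every
neighborhood of a point of $Y$ contains an attached copy, and so their union is
dense.

Set $U_i=K_i[\w\times2^\w]$, $U'_i=U_i[\Q]$, and $W_i=U'_i[2^\w]$. Let $Q_i$ be a
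countable dense subset of $W_i\setminus U'_i$. In $W_i\setminus Q_i$, each point
outside $U'_i$ has a neighborhood which is a co-countable subset of a Cantor set,
whereas each neighborhood of a point of $U'_i$ contains a closed copy of $\Q$.
Hence $\partial_1(W_i\setminus Q_i)=U'_i$. In $U'_i$, the points outside $U_i$
have countable neighborhoods, and all non-empty open subsets of $U_i$ are
uncountable. Hence $\partial_2U'_i=U_i$. In $U_i$, the points outside $K_i$ have
compact neighborhoods, and each neighborhood of a point of $K_i$ contains a
closed copy of $\w\times2^\w$. Hence $\partial_3U_i=K_i$.

By Proposition~\ref{basic}$(ii)$ we may regard $W_i$ as a closed nowhere dense
subset of $\F$. Take a thin countable dense $G\subset\F$ from Lemma~\ref{thin}
and set
$$G_i=(G\setminus W_i)\cup Q_i.$$
This set is dense in $\F$. Since $Q_i$ is dense in each Cantor set attached to
$U'_i$, we have $W_i\subset N(\F,G_i)$. If $Q\subset G_i$ is crowded and has
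compact closure, then $Q\setminus W_i$ is an open subset of $Q$ contained in $G$,
and so it is empty. Thus $N(\F,G_i)=W_i$ and $M(\F,G_i)=W_i\setminus Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{basic}$(i)$ we may construct the dense sets in
$X=\F\times2^\w$ rather than in $\F$. There are countably many sets $V=X\cap O$
with $O$ a non-empty clopen subset of $2^\w\times2^\w$. For each of them fix a
homeomorphism $\phi_V:\F\to V$, and let $\cS=\bigcup_{V,i}\phi_V[G_i]$.

We may assume that $E$ is a relation on $2^\w$: otherwise transfer it by a Borel
injection into $2^\w$ and add the diagonal. Take $P$, $P_i$, and $A$ from
Lemma~\ref{coding}. By Proposition~\ref{basic}$(ii)$ there is a closed embedding
$e:A\to\F$. Consider the closed subsets
$$C_{x,i}=e[\{x\}\times(A_x\cap P_i)],\qquad Z_x=C_{x,0}$$
of $\F$. Call a homeomorphism $h:Z_x\to Z_y$ \emph{admissible} if
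$h[C_{x,i}]=C_{y,i}$ for all $i$. By Lemma~\ref{coding}, such an $h$ exists if
and only if $x\,E\,y$.

\smallskip
\noindent\emph{The sets $\D_x$.} We mark each $C_{x,i}$ by letting markers of the
$i$th kind accumulate to it, much as closed sets are marked by isolated points in
\cite{Zie16}. Let $T_x=\{s\in2^{<\w}:[s]\cap Z_x\neq\emptyset\}$. For $s\in T_x$
of length $n$ set
$$V_{x,s}=X\cap\Big(([s]\times[0^n])\setminus
\bigcup\{[s\cat j]\times[0^{n+1}]:j<2,\ s\cat j\in T_x\}\Big).$$
These sets are clopen in $X$ and non-empty. Since $Z_x$ is closed in $\F$, they
form a partition of $X\setminus(Z_x\times\{\zero\})$. Abbreviate $\phi_{V_{x,s}}$
to $\phi_{x,s}$.

Fix $f:\w\to\w$ taking each value infinitely often. Define the \emph{color} of
$s\in T_x$ by $c_x(s)=f(|s|)$ if $[s]$ meets $C_{x,f(|s|)}$, and $c_x(s)=0$
otherwise. Then
\begin{itemize}
\item[$(a)$] $[s]$ meets $C_{x,c_x(s)}$ for every $s\in T_x$;
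\item[$(b)$] each $z\in C_{x,i}$ has infinitely many initial segments of color
$i$.
\end{itemize}
Write $s_k\to z$ if every initial segment of $z$ is an initial segment of almost
all $s_k$. Since $V_{x,s}\subset[s]\times[0^{|s|}]$, and each $V_{x,s}$ is closed
and disjoint from $Z_x\times\{\zero\}$, we also have
\begin{itemize}
\item[$(c)$] if $z\in Z_x$ and $p_k\in V_{x,s_k}$ for all $k$, then
$p_k\to(z,\zero)$ if and only if $s_k\to z$.
\end{itemize}
The set
$$\D_x=\bigcup_{s\in T_x}\phi_{x,s}[G_{c_x(s)}]\subset\cS$$
is dense in $X$. For all $s$ and $i$ the set $\{x:[s]\cap C_{x,i}\neq\emptyset\}$
is the projection of a closed subset of $A$, and so it is $\sigma$-compact. Each
condition of the form ``$s\in T_x$, $V_{x,s}=V$, and $c_x(s)=i$'' is a finite
Boolean combination of such sets. Consequently, $x\mapsto\D_x$ is Borel.

\smallskip
\noindent\emph{If $x\,E\,y$, then $\D_x$ and $\D_y$ are of the same type.} We
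extend an admissible $h:Z_x\to Z_y$ by the method of Knaster and Reichbach
\cite{KnaRei53}. Using $(a)$, pick $z_s\in[s]\cap C_{x,c_x(s)}$ for each
$s\in T_x$. Using $(b)$, choose recursively pairwise distinct $\alpha(s)\in T_y$
such that $\alpha(s)$ is an initial segment of $h(z_s)$ and
$c_y(\alpha(s))=c_x(s)$.

Let $z\in Z_x$ and $s_k\in T_x$. Then $s_k\to z$ if and only if $|s_k|\to\infty$
and $z_{s_k}\to z$. As $\alpha$ is injective and $h$ is a homeomorphism, this
holds if and only if $|\alpha(s_k)|\to\infty$ and $h(z_{s_k})\to h(z)$, that is,
if and only if $\alpha(s_k)\to h(z)$.

In the same way $h^{-1}$ gives a color-preserving injection $\beta:T_y\to T_x$.
The proof of the Cantor--Bernstein theorem yields a bijection $\theta:T_x\to T_y$
with $\theta\subset\alpha\cup\beta^{-1}$. It preserves colors, and by splitting a
sequence into two subsequences we see that $s_k\to z$ if and only if
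$\theta(s_k)\to h(z)$. Define $H:X\to X$ by
$$H(z,\zero)=(h(z),\zero)\ \text{ for }z\in Z_x,\qquad
H\uhr V_{x,s}=\phi_{y,\theta(s)}\circ\phi_{x,s}^{-1}.$$
This is a bijection with $H[\D_x]=\D_y$. It maps each clopen set $V_{x,s}$
homeomorphically onto $V_{y,\theta(s)}$. By $(c)$, the maps $H$ and $H^{-1}$ are
continuous at the remaining points too. Thus $\D_x$ and $\D_y$ are of the same
type, and in particular $X\setminus\D_x\approx X\setminus\D_y$.

\smallskip
\noindent\emph{If $M(X,\D_x)\approx M(X,\D_y)$, then $x\,E\,y$.} For a sequence
$\la S_i:i\in\w\ra$ of non-empty subsets of $\F$ write
$$\Sigma_x(S_i)=(Z_x\times\{\zero\})\cup\bigcup_{s\in T_x}\phi_{x,s}[S_{c_x(s)}].$$
By $(c)$, the second summand is dense in $\Sigma_x(S_i)$. The operations $N$ and
$\partial_k$ produce closed sets and commute with restriction to clopen sets.
Therefore $N(X,\D_x)=\Sigma_x(N(\F,G_i))$, and
$\partial_k\Sigma_x(S_i)=\Sigma_x(\partial_kS_i)$ provided that all
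$\partial_kS_i$ are non-empty. Hence $M(X,\D_x)=\Sigma_x(M(\F,G_i))$. Identifying
$K_i$ with its copy given by Lemma~\ref{markers}, we get
$$Y_x:=\partial_3\partial_2\partial_1M(X,\D_x)=\Sigma_x(K_i).$$

The space $\partial_4Y_x$ consists of $Z_x\times\{\zero\}$ and of one point
$p_{x,s}$ from each $V_{x,s}$. Its isolated points are exactly the points
$p_{x,s}$, and the Cantor--Bendixson rank of $p_{x,s}$ in $Y_x^\circ$ is
$c_x(s)+1$. Moreover, $(a)$, $(b)$, and $(c)$ imply that $C_{x,i}\times\{\zero\}$
is the set of accumulation points of $\{p_{x,s}:c_x(s)=i\}$ in $Y_x$. Thus each
set $C_{x,i}\times\{\zero\}$ is defined from the space $M(X,\D_x)$ in purely
topological terms, by a definition that does not depend on $x$. So any
homeomorphism $M(X,\D_x)\to M(X,\D_y)$ induces an admissible homeomorphism
$Z_x\to Z_y$, and $x\,E\,y$.

\smallskip
If $\D_x$ and $\D_y$ are of the same type, then $M(X,\D_x)\approx M(X,\D_y)$,
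which proves $(1)$. If $\F$ contains no closed copy of $\w^\w$, then by
Lemma~\ref{intrinsic} the same conclusion follows from
$X\setminus\D_x\approx X\setminus\D_y$, which proves $(2)$.
\end{proof}

It was observed in \cite{RZZ14} that the filter constructed there has no CDH
product with a compact metrizable space. Medini \cite{Med26} proved that a
product of filters can be CDH only if all factors are non-meager $P$-filters. Our
construction survives multiplication by an arbitrary separable metrizable space.

\begin{proposition}\label{products}
Let $\F$ be as in Theorem~\ref{main} and let $Y$ be a non-empty space. Then
Theorem~\ref{main}$(1)$ holds with $\F\times Y$ in place of $\F$. In particular,
$\F\times Y$ is not CDH.
\end{proposition}
\begin{proof}
We keep the notation introduced above. Let $\{y_n:n\in\w\}$ be dense in $Y$, and
split the thin set $G\approx\Q$ into pairwise disjoint dense sets $G^n$. Then
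$G'=\bigcup_{n\in\w}G^n\times\{y_n\}$ is dense in $\F\times Y$. The projection to
$\F$ is injective on $G'$, so it maps crowded subsets of $G'$ to crowded subsets
of $G$. Hence $G'$ is thin. Put
$$G'_i=\big(G'\setminus(W_i\times\{y_0\})\big)\cup(Q_i\times\{y_0\}),\qquad
\D'_x=\bigcup_{s\in T_x}(\phi_{x,s}\times\mathrm{id}_Y)[G'_{c_x(s)}].$$
As before, $x\mapsto\D'_x$ is a Borel map whose values are dense in $X\times Y$
and lie in a fixed countable set. If $x\,E\,x'$, then the corresponding
homeomorphism $H\times\mathrm{id}_Y$ maps $\D'_x$ onto $\D'_{x'}$.

The argument of Lemma~\ref{markers} gives $N(\F\times Y,G'_i)=W_i\times\{y_0\}$.
Since the clopen sets $V_{x,s}\times Y$ cover $\D'_x$, it follows that
$M(X\times Y,\D'_x)=M(X,\D_x)\times\{y_0\}$. We have seen that this space
determines the $E$-class of $x$.
\end{proof}

\section{Proof of Theorem~\ref{second}}

We begin with a lemma on products. It is of a standard kind, and we include the
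proof for completeness.

\begin{lemma}\label{bundle}
Let $X\subset2^\w$.
\begin{itemize}
\item[$(i)$] If $R\subset X\times2^\w$ is closed and the projection $R\to X$ is
open and onto, then $R\times2^\w\approx X\times2^\w$.
\item[$(ii)$] If $D\subset X\times\w^\w$ is $\sigma$-compact, then
$(X\times\w^\w)\setminus D\approx X\times\w^\w$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda$ be $2$ or $\w$. Suppose that sequences $t_x(\sigma)\in\Lambda^{<\w}$
are given for $x\in X$ and $\sigma\in\Lambda^{<\w}$ in such a way that each map
$x\mapsto t_x(\sigma)$ is locally constant, and the $t_x(\sigma\cat j)$,
$j\in\Lambda$, are pairwise incomparable proper extensions of $t_x(\sigma)$. Then
$$\Phi(x,g)=\Big(x,\bigcup_{n\in\w}t_x(g\uhr n)\Big)$$
is an embedding of $X\times\Lambda^\w$ into itself. Indeed, $\Phi$ is continuous,
and $g$ extends $\sigma$ if and only if $\Phi(x,g)$ lies in the open set
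$\{(x',g'):t_{x'}(\sigma)\subset g'\}$.

$(i)$ Using $2^\w\times2^\w\approx2^\w$, view $R'=R\times2^\w$ as a closed subset
of $X\times2^\w$. All its sections $R'_x$ are crowded. For each $s$ the set
$\{x:R'_x\cap[s]\neq\emptyset\}$ is open by assumption and closed by the
compactness of $[s]$. Let $t_x(\emptyset)$ be the shortest splitting node of the
tree of $R'_x$, and let $t_x(\sigma\cat j)$ be its shortest splitting node
extending $t_x(\sigma)\cat j$. These nodes are locally constant in $x$, and the
range of $\Phi$ is $R'$.

$(ii)$ Write $D=\bigcup_{n\in\w}D_n$ with $D_n$ compact. Call $t\in\w^{<\w}$
\emph{$(x,n)$-free} if $[x\uhr|t|]\times[t]$ is disjoint from $D_n$. Let
$J(x,n,t)$ be the set of minimal elements among the $(x,n)$-free proper
extensions of $t$. It is infinite, because by compactness $t\cat j$ is
$(x,n)$-free for almost all $j$. Whether $t'\in J(x,n,t)$ depends only on a
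finite part of $x$. Fix an enumeration of $\w^{<\w}$ in type $\w$, set
$t_x(\emptyset)=\emptyset$, and let $t_x(\sigma\cat j)$ be the $j$th element of
$J(x,|\sigma|,t_x(\sigma))$. These sequences are locally constant in $x$, and the
range of $\Phi$ misses each $D_n$. If $(x,g')\notin D$, then for each $n$ all
sufficiently long initial segments of $g'$ are $(x,n)$-free, so we can
recursively find $g$ with $\Phi(x,g)=(x,g')$.
\end{proof}

Medini and Zdomskyy \cite{MedZdo16} proved that $\F^2\approx\F$ for every filter
$\F$ by analyzing the operation of intersection. We apply the dual operation to
a suitably prepared copy of $\w^\w$.

\begin{proof}[Proof of Theorem~\ref{second}]
$(i)\Rightarrow(ii)$ We work with the dual ideal
$\I=\{\w\setminus F:F\in\F\}\approx\F$. Let $Y$ be a closed copy of $\w^\w$ in
$\I$. By the Hurewicz theorem there is a Cantor set $K\subset\PP(\w)$ such that
$K\setminus Y$ is countable and dense in $K$. Then $K$ lies in the closure of
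$Y$, and so $K\setminus Y=K\setminus\I$. Let $\la q_i:i\in\w\ra$ be an injective
enumeration of this set. For $k\in K$ and $z\subset\w$ define
$$r(k,n)=\min\{i:q_i\cap n=k\cap n\},\qquad p(k,z)=\{n\in k:r(k,n)\in z\}.$$
The map $p:K\times\PP(\w)\to\PP(\w)$ is continuous. If $k\in\I$, then
$p(k,z)\in\I$ and $r(k,n)\to\infty$. On the other hand, $r(q_i,n)=i$ for almost
all $n$. Thus $p(q_i,z)=^*q_i$ if $i\in z$, and $p(q_i,z)$ is finite if
$i\notin z$. Therefore
$$P:=p^{-1}[\I]=(K\times\PP(\w))\setminus\{(q_i,z):i\in z\}.$$
This is a dense $G_\delta$-set with dense complement in a Cantor set, so
$P\approx\w^\w$. The same observations show that
\begin{equation}\label{fin}
p(k,z\cap m)\text{ is a finite subset of }p(k,z)
\text{ for all }(k,z)\in P\text{ and }m\in\w.
\end{equation}

Consider the closed subset
$$R=\{(y,a,k,z):y=a\cup p(k,z)\}$$
of $\I\times\PP(\w)\times K\times\PP(\w)$. Since $\I$ is an ideal, forgetting the
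first coordinate is a homeomorphism of $R$ onto $\I\times P$. The projection
$R\to\I$ to the first coordinate is onto, because $(y,y,k,\emptyset)\in R$ for
all $y\in\I$ and $k\in K$.

We check that this projection is open. Let $(y,a,k,z)\in R$ and $m\in\w$. By the
continuity of $p$ there is $m'\geq m$ such that $z'=z\cap m'$ satisfies
$p(k,z')\cap m=p(k,z)\cap m$. By (\ref{fin}) there is $n\geq m$ with
$p(k,z')\subset y\cap n$. Given any $y'\in\I$ with $y'\cap n=y\cap n$, set
$a'=(a\cap m)\cup(y'\setminus m)$. Then $a'\cup p(k,z')=y'$: below $m$ both sides
agree with $y$, and from $m$ on they agree because $p(k,z')\subset y'$. So
$(y',a',k,z')$ belongs to $R$ and agrees with $(y,a,k,z)$ below $m$ in every
coordinate, as required.

The ideal $\I$ is uncountable. By Lemma~\ref{bundle}$(i)$ and
Proposition~\ref{basic}$(i)$ we conclude that
$$\I\times\w^\w\approx\I\times P\times2^\w\approx R\times2^\w
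\approx\I\times2^\w\approx\I.$$

$(ii)\Rightarrow(iii)$ follows from Lemma~\ref{bundle}$(ii)$, and
$(iii)\Rightarrow(iv)$ is trivial.

$(iv)\Rightarrow(i)$ The filter is uncountable, as otherwise we could take
$\D=\F$. So it contains a Cantor set $K$. As in \cite{RZZ14}, choose a countable
dense $\D\subset\F$ with $\D\cap K$ dense in $K$. Then $K\setminus\D$ is a closed
copy of $\w^\w$ in $\F\setminus\D\approx\F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dich}]
The first assertion follows from Theorem~\ref{second} and from the fact that
non-meager $P$-filters are CDH \cite{HerHru13}. In the second one the upper bound
is obvious. If $\F$ is uncountable, apply Theorem~\ref{main}$(2)$ to the equality
on $2^\w$. If $\F$ is countable, then $\F\approx\Q\times\Q$, and so every
countable space is homeomorphic to the complement of a dense subset of $\F$.
There are $\cc$ pairwise non-homeomorphic countable spaces \cite{MazSie20}.
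\end{proof}

The non-meager filter constructed in \cite{RZZ14} has the Menger property, and
hence contains no closed copy of $\w^\w$. It is not CDH, so it is not a
$P$-filter. Theorem~\ref{main}$(2)$ therefore applies to it.

\begin{corollary}\label{menger}
There is a non-meager Menger filter such that every analytic equivalence relation
is Borel reducible to the homeomorphism relation between the complements of its
countable dense subsets. In particular, $\cc$ of these complements are pairwise
non-homeomorphic.
\end{corollary}

For ultrafilters the types and the complements behave in opposite ways.

\begin{corollary}\label{ultra}
In any ultrafilter $\U$ the complements of all countable dense subsets are
homeomorphic. If $\U$ is not a $P$-point, then nevertheless every analytic
equivalence relation is Borel reducible to the relation of being of the same type
between these subsets.
\end{corollary}
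\begin{proof}
Ultrafilters are non-meager, so by Corollary~\ref{dich} we may assume that $\U$
is not a $P$-point. Then it contains a closed copy $Q$ of $\Q$. If $K$ is the
closure of $Q$ in $\PP(\w)$, then $K\setminus Q$ is a closed copy of $\w^\w$ in
$\PP(\w)\setminus\U$. Complementation maps the latter space homeomorphically onto
$\U$. It remains to apply Theorems~\ref{second} and~\ref{main}$(1)$.
\end{proof}

\noindent\textbf{Remark.} Theorem~\ref{main} is a lower bound. We do not
determine the exact complexity of the relation of being of the same type, which
may depend on the filter. The markers from Lemma~\ref{markers} contain Cantor
sets, and this is why the Fr\'echet filter, although covered by
Theorem~\ref{second} and Corollary~\ref{dich}, is left out of
Theorem~\ref{main}. Among uncountable filters the hypotheses of both parts of
Theorem~\ref{main} are necessary, by \cite{HerHru13} and Theorem~\ref{second}.
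\hfill$\Box$

\end{document}
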